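\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ibb}{\mathbb{I}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}

\title{Symmetric polyconvexity under strain constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

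\begin{document}

\begin{abstract}
Real-valued symmetric polyconvex functions are known to be convex functions of the minors of order at most two, subject to a monotonicity condition. We show that this breaks down once the value $+\infty$ is admitted, and we characterize the symmetric polyconvex functions with values in $\R\cup\{+\infty\}$ in every dimension $d$. For densities that are finite on an open convex set of strains, we then ask which minors are needed. We decide for every such set whether the determinant is needed, and we compute the exact order for every isotropic one. All orders from $2$ to $d$ occur. Finally, we prove that the monotonicity can be expressed as a condition on subgradients if $d\le3$, but in general not if $d\ge4$.
\end{abstract}

\maketitle

\section{Introduction}

In geometrically linear elasticity, the energy of a displacement $u:\Omega\subset\R^d\to\R^d$ has the form
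\[
\int_\Omega f(e(u))\,\mathrm dx,\qquad e(u)=\tfrac12(\nabla u+\nabla u^T),
\]
with a density $f$ on the space $\Scal$ of symmetric $d\times d$ matrices. Following Boussaid, Kreisbeck and Schl\"omerkemper~\cite{BKS19}, one calls $f$ \emph{symmetric polyconvex} if $F\mapsto f(F^s)$ is polyconvex in the sense of Ball~\cite{Bal77}, where $F^s$ is the symmetric part of $F$. The main theorem of~\cite{BKS19} states that, for $d=3$, a function $f:\Scal\to\R$ has this property if and only if
\begin{equation}\label{known}
f(\eps)=g(\eps,\cof\eps)
\end{equation}
with $g$ convex and all subgradients of $g$ in the second variable negative semi-definite. In particular, the determinant drops out. The extension to real-valued functions in higher dimensions, again with minors of order at most two, is due to Merabet and Boussaid~\cite{MB24}. We have not had access to the text of that article, and we claim no novelty for real-valued functions on all of $\Scal$. Recent work on approximation~\cite{Gam26a} and on the relations between the symmetric notions of convexity~\cite{Gam26b} also concerns real-valued densities.

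One of the main merits of polyconvexity, however, is that it admits the value $+\infty$. This is how one models constraints such as incompressibility or locking, cf.~\cite{BeKS18}. In this article we remove the assumption that $f$ is finite. The following examples, where $d\ge3$, show that the answer has to change:
\begin{itemize}
\item[$(i)$] $\eps\mapsto-\det\eps$ is symmetric polyconvex on the positive definite matrices;
\item[$(ii)$] on that set, it is not a convex function of the minors of order less than $d$.
\end{itemize}

\medskip
Our results are as follows. Theorem~\ref{thm:char} characterizes symmetric polyconvexity for arbitrary $d$ and arbitrary $f:\Scal\to\R\cup\{+\infty\}$. For $d=3$, it replaces~\eqref{known} by
\[
f(\eps)=g(\eps,\cof\eps,\det\eps),\qquad g\text{ convex},\qquad g(\eps,\eta+x\otimes x,t+\eps x\cdot x)\le g(\eps,\eta,t).
\]
The proof is short, and most of our work goes into two questions that it leaves open. For these, let $f$ be finite precisely on an open convex set $D\subset\Scal$.

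The first question is whether the monotonicity can be written as a restriction on the subgradients of $g$, as in~\cite{BKS19}. This is so for $d\le3$ (Proposition~\ref{prop:cubic}), and false in general for every $d\ge4$ (Theorem~\ref{thm:counter}).

The second question is which minors are needed. Let $k(D)$ be the least $k$ such that every symmetric polyconvex function on $D$ is a convex function of the minors of order at most $k$. The results quoted above give $k(\Scal)=2$. We prove the following.
\begin{itemize}
\item For $d\ge3$, one has $k(D)=d$ if and only if $D$ is bounded from above or below in the order of symmetric matrices, or $d$ is even and $D$ is a cylinder with bounded cross-section and positive definite axis (Theorem~\ref{thm:det}).
\item If $D$ is isotropic and not such a cylinder, then $k(D)$ is the largest $k\le d$ for which there is $c\in\R$ with $\sigma_{k-2}(\lambda_1+c,\dots,\lambda_{d-2}+c)\neq0$ whenever $\diag(\lambda)\in D$. Here $\sigma_j$ is the $j$th elementary symmetric polynomial. For isotropic cylinders, $k(D)=2\lfloor d/2\rfloor$ (Theorem~\ref{thm:iso}).
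\end{itemize}
In particular, the $m$th G{\aa}rding cone has order exactly $m$ for $2\le m\le d$. Incompressibility, in contrast, leaves the second order characterization intact (Corollary~\ref{cor:second}). For non-isotropic $D$ and $d\ge4$, we have a general formula for $k(D)$ (Proposition~\ref{prop:order}), but no complete geometric description of the orders below $d$.

\medskip
Section~\ref{sec:def} contains the definitions and basic examples, and Section~\ref{sec:pre} some auxiliary results. The characterization is the subject of Section~\ref{sec:char}, and the order $k(D)$ that of Section~\ref{sec:order}. We close with a question from~\cite{BKS19} on the translation method. The device of averaging over transposition, which we use throughout, is taken from~\cite{BKS19}.

\section{Symmetric polyconvexity with constraints}\label{sec:def}

Let $d\ge2$ and $\R_\infty=\R\cup\{+\infty\}$. We write $\Acal$ for the antisymmetric and $\Scal_0$ for the trace-free symmetric $d\times d$ matrices, and decompose $F=F^s+F^a\in\Scal+\Acal$. Let $\Lambda^jF$ be the matrix of all $j\times j$ minors of $F$, and
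\[
M_k(F)=(\Lambda^1F,\dots,\Lambda^kF)\in X_k:=\prod_{j=1}^k\R^{\binom dj\times\binom dj}.
\]
A function on $\R^{d\times d}$ is \emph{polyconvex} if it equals $G\circ M_d$ with $G:X_d\to\R_\infty$ convex, and \emph{polyaffine} if $G$ is affine.

\begin{definition}
A function $f:\Scal\to\R_\infty$ is symmetric polyconvex if $\tilde f(F)=f(F^s)$ is polyconvex. A function $f:D\to\R$ with $D\subset\Scal$ is symmetric polyconvex on $D$ if its extension by $+\infty$ is symmetric polyconvex.
\end{definition}

For polyaffine $P$ and $D\subset\Scal$, we put
\[
P^\sharp(\eps)=\sup_{A\in\Acal}P(\eps+A),\qquad \Pcal(D)=\{P\text{ polyaffine}:P^\sharp<\infty\text{ on }D\}.
\]
Then
\begin{equation}\label{sharp}
P^\sharp(F^s)=\sup_{A\in\Acal}P(F+A)
\end{equation}
is a supremum of polyaffine functions. If $D$ is convex, so is the constraint $F^s\in D$. Hence $P^\sharp$ is symmetric polyconvex on $D$ for every $P\in\Pcal(D)$.

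Let $\sigma_m(F)=\tr\Lambda^mF$, and let $\sigma_0=1$. For $\lambda\in\R^d$, the vector $(\lambda|I)$ arises by deleting the entries indexed by $I$. Expanding principal minors gives
\begin{equation}\label{expansion}
\sigma_m(\diag(\lambda)+A)=\sum_{|I|\le m,\ |I|\text{ even}}\det A_I\;\sigma_{m-|I|}(\lambda|I),\qquad A\in\Acal,
\end{equation}
where the principal minors $\det A_I$ are non-negative and $\det A_\emptyset=1$.

We use the following classical facts on the G{\aa}rding cones $\Gamma_m=\{\sigma_1>0,\dots,\sigma_m>0\}\subset\R^n$, see~\cite{Gar59,CNS85,LT94}. For $1\le m\le n$, the cone $\Gamma_m$ is the connected component of $\{\sigma_m\ne0\}$ containing $\one=(1,\dots,1)$. Deleting a coordinate maps $\Gamma_m$ into $\Gamma_{m-1}$, where $\Gamma_0$ is the whole space. The symmetric matrices with eigenvalue vector in $\Gamma_m$ form an open convex cone, which we also denote by $\Gamma_m$.

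\begin{example}\label{ex}
a) Since $\sigma_2(\eps+A)=\sigma_2(\eps)+\frac12|A|^2$, we have $-\sigma_2\in\Pcal(\Scal)$.

b) Let $2\le m\le d$, and suppose that the eigenvalues $\lambda$ of $\eps$ satisfy $(\lambda|I)\in\Gamma_{m-2}$ whenever $|I|=2$. Then all terms with $I\neq\emptyset$ in~\eqref{expansion} are non-negative. As $\sigma_m$ is invariant under orthogonal conjugation, $\sigma_m(\eps+A)\ge\sigma_m(\eps)$ for all $A\in\Acal$. In particular, $-\sigma_m$ is symmetric polyconvex on $\Gamma_m$. For $m=d$, the inequality is that of Ostrowski and Taussky, and we obtain $(i)$.

c) Let $D\subset\R\Ibb+K$ with $K$ bounded, and $n=2\lfloor d/2\rfloor$. The eigenvalues of $\eps\in D$ have the form $\lambda=t\one+O(1)$. So there is $C>0$ with $\sigma_j(\lambda|I)\ge-C$ for all $I$ and all even $j\le d-|I|$. For even $|I|\ge2$ and large $\tau$, this gives
\[
\sum_{|I|\le j\le n,\ j\text{ even}}\tau^{n-j}\sigma_{j-|I|}(\lambda|I)\ge\tau^{n-|I|}(1-dC\tau^{-2})\ge0.
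\]
By~\eqref{expansion}, the function $-(\sigma_n+\tau^2\sigma_{n-2}+\dots+\tau^{n-2}\sigma_2)$ belongs to $\Pcal(D)$.
\end{example}

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
We write $\partial_H$ for the derivative in direction $H$, and $P_n$ for the homogeneous part of degree $n$ of a polynomial $P$. Matrices of the form $a\wedge b=a\otimes b-b\otimes a$ are called \emph{simple}; they span $\Acal$. Likewise, the matrices $a\otimes a$ span $\Scal$. We say that $h$ \emph{touches} $f$ at $\eps_0$ if $h\le f$ on the domain of $f$ and $h(\eps_0)=f(\eps_0)$.

For a non-empty open convex set $D\subset\Scal$, the recession cone $R=\{r:D+r\subset D\}$ is a closed convex cone. It contains every limit of $\eps_j/|\eps_j|$ with $\eps_j\in D$ and $|\eps_j|\to\infty$, see~\cite[Section~8]{Roc70}.

\subsection{Properties of minors}
A function is polyaffine if and only if it is affine along rank-one lines~\cite[Theorem~5.20]{Dac08}. Hence polyaffinity is preserved by translation, differentiation, transposition and congruence $F\mapsto UFU^T$.

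The minors and the constant $1$ are linearly independent. For each $A\in\Acal$, there is therefore a unique affine map $T_A:X_k\to X_k$ with
\[
T_AM_k(F)=M_k(F+A)\qquad\text{for all }F\in\R^{d\times d}.
\]
It is read off from the expansion of the minors of a sum. Let transposition act on each component of $X_k$. By uniqueness, $T_AT_B=T_{A+B}$ and $(T_A\xi)^T=T_{-A}\xi^T$. On the subspace $X_k^s$ of symmetric elements, we define
\[
L_A\xi=\tfrac12(T_A\xi+T_{-A}\xi)=(T_A\xi)^s\in X_k^s.
\]
Thus $L_A$ retains the terms of even degree in $A$. It does not change the first component of $\xi$.

We also need $\omega(F)=(F^a_{ij})_{i<j}\in\R^{\binom d2}$ and
\begin{equation}\label{N}
N(F)=\Lambda^2F^s+\omega(F)\otimes\omega(F).
\end{equation}
A direct expansion shows that $N(a\otimes b)=0$; for $d=3$, this is the cofactor identity used in~\cite{BKS19}. The entries of $N$ are quadratic forms, so they are polyaffine.

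\begin{lemma}\label{lem:harm}
Let $p$ be a polynomial on a finite-dimensional vector space that is affine along each direction of a spanning set. If $p$ is bounded from above or has a local maximum, then it is constant.
\end{lemma}

\begin{proof}
In the coordinates of a basis taken from the spanning set, $p$ is harmonic.
\end{proof}

\begin{lemma}\label{lem:id}
Let $P$ be polyaffine and $W=a\wedge b$. Then
\[
\partial_{a\otimes a}\partial_WP=0,\qquad \partial_W^2P=2\,\partial_{a\otimes a}\partial_{b\otimes b}P,\qquad\partial_W^3P=0.
\]
If $P\in\Pcal(D)$, then $\partial_W^2P\le0$ on $D+\Acal$; in particular, $\partial_W^2P\in\Pcal(D)$.
\end{lemma}

\begin{proof}
The Hessian $\beta$ of $P$ at any point satisfies $\beta(u\otimes v,u\otimes v)=0$ for all $u,v$. By polarization,
\[
\beta(u\otimes v,u\otimes v')=\beta(u\otimes v,u'\otimes v)=0,\qquad \beta(u\otimes v,u'\otimes v')=-\beta(u'\otimes v,u\otimes v').
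\]
This gives the first two identities, and they imply the third. If $P\in\Pcal(D)$ and $F\in D+\Acal$, then $t\mapsto P(F+tW)$ is a polynomial of degree at most two that is bounded from above. Hence it is concave.
\end{proof}

\subsection{Supporting polyaffine functions}

\begin{lemma}\label{lem:support}
Let $D\subset\Scal$ be open and convex, or let $D=\Scal_0$. A function $f:D\to\R$ is symmetric polyconvex on $D$ if and only if for every $\eps_0\in D$ there is a transposition-invariant polyaffine $P$ with
\begin{equation}\label{support}
P(\eps_0)=f(\eps_0)\qquad\text{and}\qquad P^\sharp\le f\ \text{ on }D.
\end{equation}
If all these $P$ have degree at most $k$, then $\tilde f$ is a convex function of $M_k$.
\end{lemma}

\begin{proof}
If~\eqref{support} can be satisfied at every point, then $f$ is the supremum of the corresponding functions $P^\sharp$. Sufficiency and the last statement then follow from~\eqref{sharp}.

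Conversely, let $\tilde f=G\circ M_d$ with $G$ convex. Then $G$ is finite on the convex hull $H$ of $M_d(D+\Acal)$. Suppose that $M_d(\eps_0)$ is not in the relative interior of $H$. Then some polyaffine function is non-constant on $D+\Acal$ and attains its maximum over this set at $\eps_0$. But $D+\Acal$ is open in $\R^{d\times d}$ or equals the space of trace-free matrices, and both spaces are spanned by rank-one matrices. This contradicts Lemma~\ref{lem:harm}. So $G|_H$ has a subgradient at $M_d(\eps_0)$, which yields a polyaffine $P$ with~\eqref{support}. Finally, we replace $P$ by $\frac12(P(F)+P(F^T))$.
\end{proof}

\section{Characterization in arbitrary dimension}\label{sec:char}

\subsection{The general statement}
The next theorem requires no regularity of $f$ and no assumption on the set where $f$ is finite.

\begin{theorem}[Characterization of symmetric polyconvexity]\label{thm:char}
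A function $f:\Scal\to\R_\infty$ is symmetric polyconvex if and only if, for $k=d$, there is a convex function $g:X_k^s\to\R_\infty$ with
\begin{equation}\label{char}
f=g\circ M_k\ \text{ on }\Scal\qquad\text{and}\qquad g\circ L_A\le g\ \text{ for all }A\in\Acal.
\end{equation}
More generally, for $1\le k\le d$, such a $g$ exists if and only if $\tilde f$ is a convex function of $M_k$.
\end{theorem}

\begin{proof}
\emph{Step 1: Necessity.} Let $\tilde f=G\circ M_k$ with $G$ convex, and set $G^*(\xi)=\sup_{B\in\Acal}G(T_B\xi)$. This function is convex and invariant under every $T_A$. Since $\tilde f(F+B)=\tilde f(F)$ for $B\in\Acal$, we also have $G^*\circ M_k=\tilde f$. Its restriction $g$ to $X_k^s$ therefore represents $f$, and
\[
g(L_A\xi)\le\tfrac12G^*(T_A\xi)+\tfrac12G^*(T_{-A}\xi)=g(\xi).
\]

\emph{Step 2: Sufficiency.} Given $g$, the function $G(\xi)=\sup_{B\in\Acal}g((T_B\xi)^s)$ is convex on $X_k$. Substituting $A=F^a+B$, we get
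\[
G(M_k(F))=\sup_{A\in\Acal}g\bigl(M_k(F^s+A)^s\bigr)=\sup_{A\in\Acal}g\bigl(L_AM_k(F^s)\bigr).
\]
By~\eqref{char}, the supremum is attained at $A=0$ and equals $\tilde f(F)$.
\end{proof}

\begin{corollary}\label{cor:23}
Let $f:\Scal\to\R_\infty$.
\begin{itemize}
\item[$i)$] For $d=2$, $f$ is symmetric polyconvex if and only if $f(\eps)=g(\eps,\det\eps)$ with $g:\Scal\times\R\to\R_\infty$ convex and non-increasing in the second variable.
\item[$ii)$] For $d=3$, $f$ is symmetric polyconvex if and only if $f(\eps)=g(\eps,\cof\eps,\det\eps)$ with $g:\Scal\times\Scal\times\R\to\R_\infty$ convex and
\[
g(\eps,\eta+x\otimes x,t+\eps x\cdot x)\le g(\eps,\eta,t)\qquad\text{for all }\eps,\eta\in\Scal,\ t\in\R,\ x\in\R^3.
\]
\end{itemize}
\end{corollary}

\begin{proof}
For $d=2$, one has $L_A(\eps,t)=(\eps,t+\det A)$, and $\det A$ ranges over $[0,\infty)$. For $d=3$, we use $\cof F$ in place of $\Lambda^2F$. If $x$ is the axial vector of $A$, then $\cof A=x\otimes x$. The parts of $\cof(F+A)$ and $\det(F+A)$ that are even in $A$ are $\cof F+\cof A$ and $\det F+F:\cof A$. Hence $L_A(\eps,\eta,t)=(\eps,\eta+x\otimes x,t+\eps x\cdot x)$.
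\end{proof}

\subsection{Conditions on subgradients}
As long as no minors of order four are involved, the monotonicity reduces to a linear matrix inequality.

\begin{proposition}\label{prop:cubic}
Let $D$ be as in Lemma~\ref{lem:support}, and assume that all elements of $\Pcal(D)$ have degree at most three, as is the case for $d\le3$. Then $f:D\to\R$ is symmetric polyconvex on $D$ if and only if it is touched at every point by a transposition-invariant polyaffine $P$ of degree at most three such that $\partial_A^2P\le0$ on $D$ for all $A\in\Acal$.
\end{proposition}

\begin{proof}
If $P$ is transposition-invariant, then $P(\eps+A)$ is even in $A$. If also $\deg P\le3$, then $P(\eps+A)=P(\eps)+\frac12\partial_A^2P(\eps)$. So $P^\sharp(\eps)=P(\eps)$ if this quadratic form in $A$ is non-positive, and $P^\sharp(\eps)=+\infty$ otherwise. The claim follows from Lemma~\ref{lem:support}.
\end{proof}

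For $d=3$, we can write $P(F)=c+B:F+C:\cof F+b\det F$ with $B,C\in\Scal$, and the condition reads
\begin{equation}\label{lmi}
C+b\,\eps\ \text{ is negative semi-definite for all }\eps\in D.
\end{equation}
So $f$ is symmetric polyconvex on $D$ if and only if $f(\eps)=g(\eps,\cof\eps,\det\eps)$ on $D$ with a convex $g$ that has, at each of these points, a subgradient $(B,C,b)$ satisfying~\eqref{lmi}. For $D=\Scal$, this forces $b=0$ and gives the condition of~\cite{BKS19}.

In any characterization of this type, with the subgradients confined to a set depending only on $D$, the affine functions with admissible slopes are themselves admissible choices of $g$. Every symmetric polyconvex function is then touched at each point by a symmetric polyconvex affine combination of minors. The next theorem thus excludes such a characterization for $d\ge4$.

\begin{theorem}\label{thm:counter}
For every $d\ge4$, there are an open convex set $D\subset\Scal$, a symmetric polyconvex function $f:D\to\R$ and a point $\eps_0\in D$ with the following property: no affine combination of minors that is symmetric polyconvex on $D$ touches $f$ at $\eps_0$.
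\end{theorem}

The construction adds multiples of the Pfaffian to a quadratic form on $\Acal$. This is the Finsler--Thorpe trick for curvature operators, cf.~\cite{BKM21}. We arrange that a suitable multiple exists at each strain, but that none works for all strains at once.

\begin{proof}
It suffices to treat $d=4$. For larger $d$, one composes $f$ with the projection onto the upper left $4\times4$ block and restricts a touching function to that block.

\emph{Step 1: Construction.} For $A=(a_{ij})\in\Acal$, let $\Pf A=a_{12}a_{34}-a_{13}a_{24}+a_{14}a_{23}$, so that $\det A=(\Pf A)^2$. Define a symmetric $6\times6$ matrix $C$ by
\[
C\omega(A)\cdot\omega(A)=a_{12}^2+a_{13}^2+a_{23}^2+2a_{14}^2+\tfrac32a_{24}^2+\tfrac32a_{34}^2+2a_{12}a_{34}+2a_{13}a_{24},
\]
and let $P(F)=-\det F-C:N(F)$ with $N$ from~\eqref{N}. Then $P$ is polyaffine and transposition-invariant, and
\[
P(\eps+A)=P(\eps)-q_\eps(A)-(\Pf A)^2
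\]
with a quadratic form $q_\eps$ that depends continuously on $\eps$. For $\eps_s=\diag(1,s,-s,0)$, formula~\eqref{expansion} gives
\[
q_{\eps_s}(A)=C\omega(A)\cdot\omega(A)+s(a_{34}^2-a_{24}^2)-s^2a_{14}^2.
\]
Consequently,
\begin{align*}
q_{\eps_s}(A)+s\Pf A={}&\bigl(a_{12}+(1+\tfrac s2)a_{34}\bigr)^2+\bigl(a_{13}+(1-\tfrac s2)a_{24}\bigr)^2+\bigl(a_{23}+\tfrac s2a_{14}\bigr)^2\\
&+\bigl(\tfrac12-\tfrac{s^2}4\bigr)(a_{24}^2+a_{34}^2)+\bigl(2-\tfrac54s^2\bigr)a_{14}^2,
\end{align*}
which is positive definite for $|s|\le1$. By compactness, there is $\delta>0$ such that $q_\eps+s\Pf\ge0$ whenever $|s|\le1$ and $|\eps-\eps_s|<\delta$. For such $\eps$,
\[
P(\eps+A)-P(\eps)\le s\Pf A-(\Pf A)^2\le s^2/4.
\]
Let $D$ be the open $\delta$-neighborhood of the segment $\{\eps_s:|s|\le1\}$. Then $P\in\Pcal(D)$, so $f=P^\sharp$ is symmetric polyconvex on $D$. Moreover, $f=P$ near $\eps_0=\diag(1,0,0,0)$.

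\emph{Step 2: Identification of a touching function.} Suppose that an affine combination $h$ of minors is symmetric polyconvex on $D$ and touches $f$ at $\eps_0$. Lemma~\ref{lem:support} provides a transposition-invariant polyaffine $\hat P$ with $\hat P^\sharp\le h$ on $D$ and $\hat P(\eps_0)=h(\eps_0)$. Near $\eps_0$ in $\Scal$, we have $\hat P\le h\le P$, with equality at $\eps_0$. Lemma~\ref{lem:harm}, applied with the directions $a\otimes a$, gives $\hat P=h=P$ on $\Scal$.

The homogeneous parts $Z_j$ of $Z=\hat P-P$ are thus transposition-invariant and vanish on $\Scal$. Clearly $Z_0=Z_1=0$, and $Z_4=0$ since it is a multiple of the determinant. Next, $Z_3(F)=B:\cof F$ with $B\in\Scal$. For a unit vector $x$, we have $\cof(\Ibb-x\otimes x)=x\otimes x$, so $B=0$. Finally, $Z_2(F)=Z_2(F^a)$, and $Z_2$ vanishes on simple matrices by Lemma~\ref{lem:id}. These form the null cone of the non-degenerate indefinite form $\Pf$. Hence $Z(F)=\mu\Pf F^a$ for some $\mu\in\R$.

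\emph{Step 3: Contradiction.} For $\eps\in D$, we have $\hat P(\eps+tA)\le h(\eps)=P(\eps)$. Dividing the difference by $t^2$ and letting $t\to0$ gives $q_\eps(A)\ge\mu\Pf A$. For $\eps=\eps_{-1}$ and $A=e_1\wedge e_2-e_3\wedge e_4$, this reads $-\frac12\ge-\mu$. For $\eps=\eps_1$ and $A=e_1\wedge e_3-e_2\wedge e_4$, it reads $-\frac12\ge\mu$. The two inequalities are incompatible.
\end{proof}

\section{The order of the minors}\label{sec:order}

Unless stated otherwise, $D\subset\Scal$ is now non-empty, open and convex. The \emph{order} $k(D)$ is the least $k$ such that every symmetric polyconvex $f:D\to\R$ equals $g\circ M_k$ on $D$ for some convex $g:X_k^s\to\R_\infty$. No monotonicity of $g$ is required here.

\subsection{General domains}

\begin{proposition}\label{prop:order}
One has $k(D)=\max\{\deg(P|_\Scal):P\in\Pcal(D)\}\ge2$.
\end{proposition}

\begin{proof}
Call the maximum $k$. Then $k\ge2$ by Example~\ref{ex}\,a). By Lemma~\ref{lem:support}, a symmetric polyconvex function on $D$ is a supremum of restrictions $P|_\Scal$ with $P\in\Pcal(D)$. Each of these is an affine function of $M_k$, so $k(D)\le k$.

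For the converse, fix $\eps_0\in D$. We first find $P\in\Pcal(D)$ with $\deg(P|_\Scal)=k$ and $P^\sharp=P$ near $\eps_0$. If $k=2$, we take $-\sigma_2$. Otherwise, we start with a transposition-invariant $\hat P\in\Pcal(D)$ that attains the maximum. Since $\hat P^\sharp$ is convex in all directions $a\otimes a$, it is bounded from above on a compact parallelepiped $V\subset D$ around $\eps_0$ with edges in such directions. For some $\tau>0$, we then have
\[
\hat P(\eps+A)-\hat P(\eps)\le\tau|A|^2\qquad\text{for }\eps\in V,\ A\in\Acal.
\]
For $|A|\ge1$, this follows from the bound on $\hat P^\sharp$, and for $|A|\le1$ from evenness in $A$. Hence $P=\hat P-2\tau\sigma_2$ is as required.

There are vectors $a_1,\dots,a_k$ for which $\partial_{a_1\otimes a_1}\cdots\partial_{a_k\otimes a_k}P$ equals a constant $\gamma\neq0$ on $\Scal$. For small $t>0$, consider
\begin{equation}\label{parity}
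\eps_x=\eps_0+t\sum_{i=1}^kx_i\,a_i\otimes a_i,\qquad x\in\{\pm1\}^k,\quad x_1\cdots x_k=-\operatorname{sign}\gamma.
\end{equation}
Every minor of $\eps_x$ is affine in each $x_i$ and has degree at most its order. Every product of between $1$ and $k-1$ distinct variables $x_i$ has mean zero over the admissible $x$. So the mean of $M_{k-1}(\eps_x)$ is $M_{k-1}(\eps_0)$, whereas the mean of $P^\sharp(\eps_x)=P(\eps_x)$ is $P^\sharp(\eps_0)-|\gamma|t^k$. By Jensen's inequality, the symmetric polyconvex function $P^\sharp$ is not a convex function of $M_{k-1}$.
\end{proof}

Applied to $P=-\det$ on $\Gamma_d$, the last paragraph proves $(ii)$ from the introduction.

We call $D$ \emph{bounded from below} if $D+c\Ibb\subset\Gamma_d$ for some $c\in\R$, and \emph{bounded from above} if $-D$ is bounded from below.

\begin{theorem}[The role of the determinant]\label{thm:det}
Let $d\ge3$. Then $k(D)=d$ if and only if one of the following holds:
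\begin{itemize}
\item[$i)$] $D$ is bounded from above or from below;
\item[$ii)$] $d$ is even and $D=\R r+K$ with $r$ positive definite and $K$ bounded.
\end{itemize}
In all other cases, every element of $\Pcal(D)$ has degree less than $d$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:order}, $k(D)=d$ means that $\Pcal(D)$ has an element of degree $d$. In case $i)$, one of the functions $-\det(c\Ibb\pm F)$ is such an element by Example~\ref{ex}\,b). In case $ii)$, a congruence reduces us to $r=\Ibb$, and Example~\ref{ex}\,c) applies.

Conversely, let $P\in\Pcal(D)$ with $P_d=b\det$ and $b\ne0$. Take any orthonormal basis $a_1,\dots,a_d$, and write $\eps_{il}=\eps a_i\cdot a_l$. For $0\le j\le d-2$ with $d-j$ even, repeated use of Lemma~\ref{lem:id} gives
\begin{equation}\label{iter}
\partial_{a_{j+1}\otimes a_{j+1}}\cdots\partial_{a_d\otimes a_d}P\le0\qquad\text{on }D.
\end{equation}
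The left-hand side is $b\det(\eps_{il})_{i,l\le j}$ plus an affine combination of the smaller minors of this block. Its coefficients are bounded independently of the basis.

If $d$ is odd, the choice $j=1$ shows that $b\,\eps a_1\cdot a_1$ is bounded from above, uniformly in $\eps\in D$ and $|a_1|=1$. This is $i)$.

Let $d$ be even, and suppose that $i)$ fails. The choice $j=0$ gives $b<0$, and then $j=2$ gives
\begin{equation}\label{plane}
\eps_{11}\eps_{22}-\eps_{12}^2+\beta_1\eps_{11}+\beta_2\eps_{22}+\beta_3\eps_{12}+\beta_0\ge0\qquad\text{on }D,
\end{equation}
with uniformly bounded $\beta_i$. Taking $a_1,a_2$ to be eigenvectors for the extreme eigenvalues of $\eps$, we see that $\min\{\lambda_{\max}(\eps),-\lambda_{\min}(\eps)\}$ is bounded from above on $D$.

Hence all elements of the recession cone $R$ are semi-definite. Since $i)$ fails, normalizing sequences with $\lambda_{\max}\to\infty$ and $\lambda_{\min}\to-\infty$ produces non-zero elements of $R$ of both signs. The segment joining any two such elements contains a trace-free semi-definite matrix, that is, zero. Therefore $R=\R r$ with $r\ne0$ positive semi-definite. It follows that $D=\R r+K$, where $K=D\cap r^\perp$ is bounded.

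If $r$ were singular, we could choose an eigenbasis of $r$ with $r_{11}>0=r_{22}$. Along $\eps+tr$, the left-hand side of~\eqref{plane} is then affine in $t\in\R$ with slope $r_{11}(\eps_{22}+\beta_1)$. This slope would vanish for all $\eps\in D$, which is impossible as $D$ is open. So $ii)$ holds.
\end{proof}

\subsection{Isotropic domains}
We call $D$ \emph{isotropic} if $QDQ^T=D$ for all $Q\in O(d)$. We write $\lambda(D)=\{\lambda\in\R^d:\diag(\lambda)\in D\}$ and $\lambda'=(\lambda_1,\dots,\lambda_{d-2})$.

\begin{theorem}[The exact order for isotropic constraints]\label{thm:iso}
Let $D\subset\Scal$ be non-empty, open, convex and isotropic.
\begin{itemize}
\item[$i)$] If $D=\R\Ibb+K$ with $K$ bounded, then $k(D)=2\lfloor d/2\rfloor$.
\item[$ii)$] Otherwise, $k(D)$ is the largest $k\in\{2,\dots,d\}$ for which there is $c\in\R$ with
\begin{equation}\label{criterion}
\sigma_{k-2}(\lambda'+c\one)\ne0\qquad\text{for all }\lambda\in\lambda(D).
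\end{equation}
\end{itemize}
In both cases, all elements of $\Pcal(D)$ have degree at most $k(D)$. A function $f:D\to\R$ is symmetric polyconvex on $D$ if and only if its extension by $+\infty$ has a representation~\eqref{char} with $k=k(D)$.
\end{theorem}

Some polyaffine functions, such as the Pfaffians of $F^a$, are invisible to the derivatives $\partial_W^2$ of Lemma~\ref{lem:id}. The following lemma excludes them as leading terms.

\begin{lemma}\label{lem:top}
Let $R\subset\Scal$ be a cone containing $0$ whose span contains $\Scal_0$. Let $\eps_0\in\Scal$, and let $P\in\Pcal(\eps_0+R)$ have degree $n\ge3$. Then $\partial_W^2P_n\not\equiv0$ for some simple $W$.
\end{lemma}

\begin{proof}
Translations do not change $P_n$, so we may take $\eps_0=0$. Suppose that $\partial_W^2P_n\equiv0$ for all simple $W$. By Lemma~\ref{lem:id}, all second derivatives of $P_n$ in symmetric directions vanish. Thus
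\[
P_n(S+A)=P_n(A)+\partial_SP_n(A),\qquad S\in\Scal,\ A\in\Acal.
\]
Both terms on the right are affine in $A$ along simple directions.

As $P(tA)$ is bounded from above in $t$, we have $P_n\le0$ on $\Acal$. Lemma~\ref{lem:harm} gives $P_n=0$ on $\Acal$. For $S\in R$ and $s>0$, it follows that
\[
P(sS+tA)=t^{n-1}\bigl(s\,\partial_SP_n(A)+P_{n-1}(A)\bigr)+O(t^{n-2})\qquad\text{as }t\to\infty,
\]
so the bracket is non-positive. Letting $s\to\infty$ yields $\partial_SP_n\le0$ on $\Acal$. By Lemma~\ref{lem:harm} and homogeneity, $\partial_SP_n=0$ on $\Acal$.

By linearity, this holds for all $S\in\Scal_0$. Hence $P_n(S+A)=(\tr S)\,p(A)$ with $p$ homogeneous of degree $n-1$. Now Lemma~\ref{lem:id} gives $0=\partial_{a\otimes a}\partial_{a\wedge b}P_n=|a|^2\partial_{a\wedge b}p$ for all $a,b$. So $p$ is constant and thus zero, contradicting $P_n\neq0$.
\end{proof}

\begin{lemma}\label{lem:hyper}
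For every $\eps_0\in\Scal$, all elements of $\Pcal(\eps_0+\Scal_0)$ have degree at most two.
\end{lemma}

\begin{proof}
Let $P$ be such an element and $W=a\wedge b\ne0$. By Lemma~\ref{lem:id}, $\partial_W^2P$ is non-positive on the hyperplane $\{\tr F=\tr\eps_0\}$ and constant in the transversal direction $a\otimes a$. It is therefore non-positive everywhere, and constant by Lemma~\ref{lem:harm}. If $n=\deg P\ge3$, then $\partial_W^2P_n\equiv0$ for all simple $W$, contrary to Lemma~\ref{lem:top}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
Let $\kappa$ be the asserted value of $k(D)$. We show that $\Pcal(D)$ has an element whose restriction to $\Scal$ has degree $\kappa$, and no element of larger degree. All claims then follow from Proposition~\ref{prop:order}, Lemma~\ref{lem:support} and Theorem~\ref{thm:char}. Note that neither $\kappa$ nor these two statements are affected if we replace $D$ by $-D$ or translate it by a multiple of $\Ibb$.

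\emph{Step 1: Lower bound.} In case $i)$, we use Example~\ref{ex}\,c). In case $ii)$, we may assume that $\kappa\ge3$ and that~\eqref{criterion} holds for $k=\kappa$ and $c=0$. The set $\lambda(D)$ is convex and invariant under permutations, so it contains some $t\one$. By~\eqref{criterion}, $t\ne0$, and we may assume $t>0$. By connectedness, $\lambda'\in\Gamma_{\kappa-2}$ for all $\lambda\in\lambda(D)$. By symmetry, the same holds if any other two entries are deleted. Example~\ref{ex}\,b) now gives $-\sigma_\kappa\in\Pcal(D)$.

\emph{Step 2: Upper bound for degenerate recession cones.} Let $P\in\Pcal(D)$ have degree $n\ge3$; we have to show that $n\le\kappa$. The recession cone $R$ of $D$ is isotropic. Its span is therefore contained in $\R\Ibb$, or equals $\Scal_0$, or equals $\Scal$. Averaging over $O(d)$ shows that the relative interior of $R$ contains a multiple of $\Ibb$.

If $R\subsetneq\R\Ibb$, we may assume $R\subset[0,\infty)\Ibb$. Then $D$ is bounded from below, since a sequence with $\lambda_{\min}\to-\infty$ would produce a non-zero element of $R$ that is not positive definite. Hence $\kappa=d\ge n$.

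If $R=\R\Ibb$, then $D\cap\Scal_0$ is bounded and we are in case $i)$. We only have to exclude $n=d$ for odd $d$, which is done by Theorem~\ref{thm:det}.

If $R$ spans $\Scal_0$, then $0$ is in its relative interior, so $R=\Scal_0$. By Lemma~\ref{lem:hyper}, $n\ge3$ does not occur.

In the remaining case, $R$ has interior points. We are then in case $ii)$ and may assume that $\Ibb$ is an interior point of $R$.

\emph{Step 3: Averaging.} Let $\eps_0\in D$, let $W$ be simple, and let $F\in R+\Acal$. By Lemma~\ref{lem:id}, $\partial_W^2P(\eps_0+tF)\le0$ for all $t>0$. Hence $\partial_W^2P_n\le0$ on $R+\Acal$, which is a neighborhood of $\Ibb$. By Lemma~\ref{lem:top}, $\partial_W^2P_n\not\equiv0$ for some $W=a\wedge b$, and we can take $a,b$ orthonormal. For this $W$, Lemma~\ref{lem:harm} gives $\partial_W^2P_n(\Ibb)<0$.

Let $\bar P(F)=\int_{O(d)}P(QFQ^T)\,\mathrm dQ$. The polynomial $\lambda\mapsto\bar P(\diag(\lambda))$ is symmetric and affine in each variable, so it equals $\sum_{j\le n}c_j\sigma_j(\lambda)$ with constants $c_j$. For $W_0=e_{d-1}\wedge e_d$, Lemma~\ref{lem:id} gives
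\[
2\sum_{j=2}^nc_j\sigma_{j-2}(\lambda')=\partial_{W_0}^2\bar P(\diag(\lambda))=\int_{O(d)}(\partial_{QW_0Q^T}^2P)(Q\diag(\lambda)Q^T)\,\mathrm dQ.
\]
The right-hand side is non-positive for $\lambda\in\lambda(D)$, because $D$ is isotropic. Evaluating the parts of degree $n-2$ at $\lambda=\one$ shows that $c_n<0$. Dividing by $2c_n$, we obtain a polynomial
\[
p=\sigma_{n-2}+\sum_{j<n-2}\hat c_j\sigma_j\quad\text{on }\R^{d-2},\qquad p(\lambda')\ge0\ \text{ for all }\lambda\in\lambda(D).
\]

\emph{Step 4: Removing the lower order terms.} On $\R^{d-2}$, one has $\partial_\one\sigma_j=(d-1-j)\sigma_{j-1}$. So for $0\le i\le n-2$, the derivative $\partial_\one^ip$ is a combination of the $\sigma_j$ of degree exactly $n-2-i$. Consequently, there are constants $\gamma_i$ with
\begin{equation}\label{invert}
\sigma_{n-2}=p+\sum_{i=1}^{n-2}\gamma_i\,\partial_\one^ip.
\end{equation}
Fix $\rho>0$ so large that $\sum_i|\gamma_i|(d/\rho)^i\le\frac12$. As $\Ibb$ is an interior point of the cone $R$, there is $c>0$ with $c\Ibb+\diag(y)\in R$ for all $y\in[-\rho,\rho]^d$.

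Let $\lambda\in\lambda(D)$ and $\mu=\lambda'+c\one$. Then $p\ge0$ on $\mu+[-\rho,\rho]^{d-2}$. Since $p$ is affine in each variable, its mixed partial derivatives satisfy
\[
\rho^{|I|}\partial_Ip(\mu)=2^{2-d}\sum_{x\in\{\pm1\}^{d-2}}p(\mu+\rho x)\prod_{i\in I}x_i,\qquad I\subset\{1,\dots,d-2\}.
\]
Comparison with $I=\emptyset$ gives $|\partial_Ip(\mu)|\le\rho^{-|I|}p(\mu)$. As $p\not\equiv0$, this forces $p(\mu)>0$. It also gives $|\partial_\one^ip(\mu)|\le(d/\rho)^ip(\mu)$. By~\eqref{invert}, $\sigma_{n-2}(\mu)\ge\frac12p(\mu)>0$. Thus~\eqref{criterion} holds for $k=n$, and $n\le\kappa$.
\end{proof}

\begin{corollary}
For $2\le m\le d$, one has $k(\Gamma_m)=m$.
\end{corollary}

\begin{proof}
Condition~\eqref{criterion} holds for $k=m$ and $c=0$. Suppose that it holds for some $k$ with $m<k\le d$ and some $c$. By connectedness, $\lambda'+c\one\in\Gamma_{k-2}$ for all $\lambda\in\Gamma_m$. Scaling then gives $\sigma_{m-1}(\lambda')\ge0$ on $\Gamma_m$. Now take $\lambda=(1,\dots,1,-\delta,0,\dots,0,1,1)$ with $m-2$ leading ones. For small $\delta>0$, this vector lies in $\Gamma_m$, but $\sigma_{m-1}(\lambda')=-\delta$.
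\end{proof}

\subsection{Constraints of order two}
We now record when the known characterization survives. The case $D=\Scal_0$ is the incompressible one, and $D=\Scal$ recovers the real-valued theory of~\cite{BKS19,MB24}.

\begin{corollary}\label{cor:second}
Let $D=\Scal_0$, or let $D$ be isotropic with $k(D)=2$, or let $d=3$ and $D$ be bounded neither from above nor from below. Then $f:D\to\R$ is symmetric polyconvex on $D$ if and only if $f(\eps)=g(\eps,\Lambda^2\eps)$ on $D$, where $g:X_2^s\to\R_\infty$ is convex and $g(\eps,\eta+\zeta)\le g(\eps,\eta)$ for all positive semi-definite $\zeta$.

In this case, $f$ is touched at every point by a function
\begin{equation}\label{quad}
\eps\mapsto c+B:\eps-C:\Lambda^2\eps,\qquad C\text{ positive semi-definite}.
\end{equation}
If $D=\Scal$ or $D=\Scal_0$, then $g$ is finite whenever its first argument lies in $D$.
\end{corollary}

\begin{proof}
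Let $f$ be symmetric polyconvex on $D$. By Lemma~\ref{lem:hyper}, Theorem~\ref{thm:iso} or Theorem~\ref{thm:det}, respectively, the functions $P$ in~\eqref{support} have degree at most two. Define a symmetric matrix $C$ by $P_2(A)=-C\omega(A)\cdot\omega(A)$ for $A\in\Acal$. It is positive semi-definite, because $P^\sharp<\infty$ on $D$. The polyaffine quadratic form $P_2+C:N$ vanishes on $\Acal$, and hence on $\Scal$ by Lemma~\ref{lem:id}. So $P|_\Scal$ has the form~\eqref{quad}. We take for $g$ the supremum of the corresponding affine functions $c+B:\eps-C:\eta$.

Conversely, given $g$, formula~\eqref{N} shows that
\[
\tilde f(F)=g\bigl(F^s,N(F)-\omega(F)\otimes\omega(F)\bigr)\qquad\text{on }D+\Acal.
\]
The map $\omega\mapsto\omega\otimes\omega$ is convex for the order of symmetric matrices. Hence $(F,\eta)\mapsto g(F^s,\eta-\omega(F)\otimes\omega(F))$ is convex, and $\tilde f$ is polyconvex.

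Finally, let $D=\Scal$ or $D=\Scal_0$, and $\eps\in D$. The matrices $\eps\pm t(e_i\otimes e_j+e_j\otimes e_i)$ with $i<j$ lie in $D$ and have mean $\eps$. The mean of $\Lambda^2$ over them is $\Lambda^2\eps-t^2\binom d2^{-1}\mathrm{Id}$. For large $t$, this lies below any given $\eta$, so $g(\eps,\eta)<\infty$ by convexity and monotonicity.
\end{proof}

\subsection{A consequence for the translation method}
A symmetric quasiconvex translator $q$ yields the lower bound $(f-q)^{\rm c}+q$ for the relaxation of $f$, where ${\rm c}$ denotes the convex envelope. It is asked in~\cite{BKS19} whether symmetric rank-one convex quadratic forms $q_1$ give better bounds when they are combined with further symmetric polyconvex functions $q_2$. The answer depends on whether $q_2$ has to be finite.

If $q_2$ is real-valued on $\Scal$, nothing is gained. Indeed, let $h$ be a function~\eqref{quad} that touches $q_2$ at $\eps_0$. Then
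\[
(f-q_1-q_2)^{\rm c}(\eps_0)+(q_1+q_2)(\eps_0)\le(f-q_1-h)^{\rm c}(\eps_0)+(q_1+h)(\eps_0).
\]
The affine part of $h$ cancels on the right, and what remains of $q_1+h$ is a symmetric rank-one convex quadratic form.

If $q_2$ only has to be finite where $f$ is, there is a strict gain for every $d\ge3$. Let $f=-\det$ on the set of matrices with all eigenvalues in $(0,2)$, and $f=+\infty$ elsewhere. By Example~\ref{ex}\,b), we may use $-\det$ on $\Gamma_d$ as a translator, which gives the exact value $f(\Ibb)=-1$ at $\Ibb$.

On the other hand, consider as in~\eqref{parity} the matrices $\Ibb+t\diag(x)$ with $0<t<1$, $x\in\{\pm1\}^d$ and $x_1\cdots x_d=1$. Their mean is $\Ibb$, and the mean of $f$ over them is $-1-t^d$. The mean of $q_1$ is $q_1(\Ibb)+t^2\sum_iq_1(e_i\otimes e_i)\ge q_1(\Ibb)$. The mean of a real-valued symmetric polyconvex $q_2$ is at least $q_2(\Ibb)$, since $q_2$ is a convex function of $M_2$. Letting $t\to1$, we find that no such translator $q_1+q_2$ gives a bound larger than $-2$ at $\Ibb$.

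\end{document}
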